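\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Unif}{\mathcal{U}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exactly Cyclo-Stationary Reduced-Order Models with Horizon-Free Error Bounds Using Score-Based Generative Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A reduced-order model of a periodically forced system should keep the right distribution at each phase of the cycle, and the right temporal statistics, however long it runs. We construct a score-based model for which both properties follow from the training loss alone. It combines a learned forward step, a learned backward step, a learned phase-conditioned law and one persistent scalar variable. For arbitrary trained networks and at finite step size, its output has exactly the learned phase-conditioned law at every time. If the excess training loss is at most $\epsilon^2$, the joint law of any $m+1$ consecutive outputs is within $3\epsilon\sqrt{m+1}$ of that of the data in total variation, uniformly over an infinite run. For non-Markovian data, windows longer than the training window incur an explicit additional memory term. No mixing, contraction, reversibility or smoothness is assumed, and a step costs at most seven passes of a generative model on average. The rate is optimal. We also give an example in which every Markov model on the physical state that preserves the learned law, whatever its mobility, fails after order $1/\epsilon$ steps, while the new model stays accurate for order $1/\epsilon^2$ steps. The results are theoretical, and no numerical experiments are reported.
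\end{abstract}

\section{Introduction}
\label{sec:introduction}

Stochastic reduced-order models replace an expensive multiscale simulation by a random process on a few resolved variables \citep{Hasselmann1976,Penland1995}. They are usually run far longer than the time intervals on which they were fitted. In climate applications they must also follow the annual and diurnal cycles, so the target is a family of distributions indexed by the phase of the forcing \citep{Shin2021}.

Score-based Langevin models build the target distribution into the drift and then fit a mobility matrix to observed correlations \citep{Giorgini2026a}. Giorgini, Bischoff and Souza \citep{GBS2025} carried this approach over to cyclo-stationary series. They append harmonic clock variables to the state and pin the clock to its true value during integration. They state that the phase-conditioned law is then reproduced exactly and that short-lag moments are matched, and they report close agreement with a climate model. Later work introduced state-dependent mobilities calibrated on finite-lag correlations \citep{Giorgini2026b}. The invariance in these constructions requires an exact score and continuous time. With a pinned clock it can fail even then, as Section~\ref{subsec:foundation} shows.

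A second approach learns the transition law with a conditional diffusion model and iterates it \citep{Tan2026}. This captures more than second moments, but the available error bounds grow with the length of the run \citep{Huang2025,Wang2025} or depend on stability constants of the dynamics \citep{Armegioiu2026}. Perturbation theory for Markov chains gives bounds that are uniform in time \citep{Mitrophanov2005,Rudolf2018}. It needs quantitative ergodicity and control of the one-step error at every state, whereas training controls only an average over the data. Long runs have been stabilized with a diffusion model of the invariant measure \citep{Pedersen2025} and with emulators designed to be ergodic \citep{Massy2026}. Liu, Zanna and Bruna \citep{Liu2026} formulate the difficulty as a trade-off between one-step accuracy and long-time consistency.

In this paper we obtain both at once. Our model has exactly the learned phase-conditioned law for any trained networks (Theorem~\ref{thm:exact}). Its error on the time window $[t,t+m]$ is of order $\epsilon\sqrt{m+1}$ for every $t$, up to a memory term, where $\epsilon^2$ is the excess training loss (Theorem~\ref{thm:window}). The usual chain-rule bound for an iterated model is of order $\epsilon\sqrt{t+m}$. The new rate cannot be improved, and it is not attained by iteration with random restarts or by Markov models that preserve the learned law (Theorem~\ref{thm:lower}). To our knowledge, this is the first model with an exact learned law and an optimal, horizon-free bound on its multi-time statistics in terms of the training loss alone.

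The construction uses several known devices. Keeping the uniform variable of an accept/reject test, and rescaling it after each acceptance, is taken from Neal \citep{Neal2020}, who observed that rejections can then be made to cluster; see also \citep{Murray2012}. Bou-Rabee \citep{BouRabee2026} has analyzed this device for Metropolis-adjusted kinetic Langevin sampling. A Metropolis rejection holds the state fixed and so cannot follow a law that changes with the season. We replace it by the residual draw of a maximal coupling \citep{Thorisson2000}, as in low-switching online learning \citep{Geulen2010} and speculative decoding \citep{Leviathan2023}. Density ratios on an extended space come from annealed importance sampling and pseudo-marginal methods \citep{Neal2001,Andrieu2009}. The main proof uses a forward and a backward martingale, in the spirit of Lyons and Zheng \citep{Lyons1988}, and a maximal inequality of the kind used by Barron \citep{Barron2000}. Our contribution is the resulting generator and the three theorems about it.

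Section~\ref{sec:methodology} examines the pinned-clock model, defines the new model and proves its exactness. Section~\ref{sec:results} establishes the error bounds and their optimality. Section~\ref{sec:conclusions} discusses scope and limitations.

\section{Methodology}
\label{sec:methodology}

\subsection{Foundation: Score-Based Langevin Models with a Pinned Clock}
\label{subsec:foundation}

Let $c(t)=(\sin\omega_1t,\cos\omega_1t,\dots,\sin\omega_Nt,\cos\omega_Nt)$ be the clock, and let $p_S(c,x)$ be a smooth positive joint density of the clock and the state $x\in\R^D$. The model of \citep{GBS2025} is
\begin{equation}
\dd x=\big[\Phi_{xx}\nabla_x\ln p_S+\Phi_{xc}\nabla_c\ln p_S\big](c(t),x)\,\dd t+\sqrt2\,\Sigma\,\dd W,
\qquad \Sigma\Sigma^\top=\tfrac12(\Phi_{xx}+\Phi_{xx}^\top),
\label{eq:pinned}
\end{equation}
with constant matrices. Insert $\pi_t=p_S(\cdot\mid c(t))$ into its Fokker--Planck equation. The $\Phi_{xx}$ drift cancels the diffusion, so $\pi_t$ is a solution only if
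\begin{equation}
\partial_t\pi_t=-\nabla_x\cdot\big(\pi_t\,\Phi_{xc}\nabla_c\ln p_S\big).
\end{equation}
If $p_S$ is even in $x$, the left side is even and the right side is odd, so both must vanish. Hence no choice of $\Phi$ preserves the conditional law of symmetric anomalies whose variance changes with the season. Equation~\eqref{eq:pinned} may still be a good approximation when the forcing is slow, but exactness needs a further mechanism.

\subsection{Data, Modules and Training Losses}
\label{subsec:modules}

From now on, time is counted in sampling intervals. The data $(X_t)_{t\in\mathbb Z}$ take values in $\R^D$ and are cyclo-stationary: the law of $(X_{t+j})_{j\in\mathbb Z}$ depends on $t$ only through $c(t)$. The frequencies need not be commensurate. We assume that the finite-dimensional distributions have positive densities. This holds for any series once independent $\Nor(0,\sigma_0^2I)$ noise is added to each observation. Denoising score matching already smooths the data in this way, and the noise changes neither the means nor the covariances at nonzero lags.

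Write $X_{s:t}=(X_s,\dots,X_t)$. Fix a memory length $L\ge1$ and put $W_t=X_{t-L+1:t}$, with $w_t=x_{t-L+1:t}$ for its values. Let $p_t$ be the density of $W_t$. Let $p_t^+$ be the density of $X_{t+1}$ given $W_t$, and $p_t^-$ that of $X_{t-L+1}$ given $W_{t+1}$. Factoring the density of $X_{t-L+1:t+1}$ in two ways gives
\begin{equation}
p_t(w_t)\,p_t^+(x_{t+1}\mid w_t)=p_{t+1}(w_{t+1})\,p_t^-(x_{t-L+1}\mid w_{t+1}).
\label{eq:bayes}
\end{equation}

A \emph{module} for a variable $y\in\R^d$ given a context $g$ is a positive probability density $G(y,\xi\mid g)$ with respect to $\dd y\,\gamma(\dd\xi)$ that we can both sample and evaluate. Here $\gamma$ is the standard Gaussian law of a finite-dimensional auxiliary variable $\xi$, which may be absent. One evaluation, or one draw together with its density value, is called a \emph{pass}. If $p(y\mid g)$ is the conditional density of the data, the \emph{loss} of the module is the relative entropy
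\begin{equation}
\ell=\E\ln\frac{p(y\mid g)}{G(y,\xi\mid g)}\ge0,
\label{eq:loss}
\end{equation}
where $(y,g)$ comes from the data and $\xi\sim\gamma$ is independent. It is the excess of the training objective $-\E\ln G$ over its ideal value.

We use three modules, which depend on $t$ only through $c(t)$:
\begin{equation}
Q_t(w_t,a)\ \text{for }p_t,\qquad
F_t(x_{t+1},\xi\mid w_t)\ \text{for }p_t^+,\qquad
B_t(x_{t-L+1},\zeta\mid w_{t+1})\ \text{for }p_t^-.
\end{equation}
Their auxiliary variables are $a,\xi,\zeta$, and their losses are $\ell_t^Q,\ell_t^F,\ell_t^B$. Set
\begin{equation}
\epsilon_t^2=\ell_t^Q+\ell_t^F+\ell_t^B.
\end{equation}
The modules can be trained separately on windows of $L+1$ observations, and they need not be consistent with one another. The \emph{learned phase-conditioned law} $q_t$ is the law of the newest entry $x_t$ under $Q_t$. The relative entropy of the law of $X_t$ with respect to $q_t$ is at most $\ell_t^Q$.

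\subsection{Module Construction via Denoising Score Matching}
\label{subsec:dsm}

An Euler--Maruyama step of \eqref{eq:pinned} with nondegenerate noise is a module, and can serve as $F_t$. A diffusion sampler \citep{Ho2020} is also a module. Take noise levels $\sigma_k^2=(1+h)^k\sigma_0^2$ for $0\le k\le K$, with $h>0$, and put $\eta_k=\sigma_k^2-\sigma_{k-1}^2$ and $v_k=\eta_k/(1+h)$. Given any measurable functions $\hat s_k$, draw
\begin{equation}
y_K\sim\Nor(0,\sigma_K^2I),\qquad y_{k-1}\sim\Nor\big(y_k+\eta_k\hat s_k(y_k,g),\,v_kI\big),\quad k=K,\dots,1.
\end{equation}
Return $y=y_0$ and $\xi_k=(y_k-y_{k-1})/\sqrt{\eta_k}$. The pair $(y,\xi)$ determines $y_{0:K}$, and its density with respect to $\dd y\,\gamma(\dd\xi)$ is
\begin{equation}
G(y,\xi\mid g)=\Nor(y_K;0,\sigma_K^2I)\prod_{k=1}^K\frac{\Nor\big(y_{k-1};\,y_k+\eta_k\hat s_k(y_k,g),\,v_kI\big)}{\Nor(y_k;\,y_{k-1},\,\eta_kI)}.
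\label{eq:diffmodule}
\end{equation}
A pass costs $K$ network evaluations and uses no derivatives of the network.

For smoothed data, each of the three targets has the form $y=y^\circ+\sigma_0n$, with $n$ standard Gaussian and independent of $(y^\circ,g)$. Let $y_k=y_{k-1}+\sqrt{\eta_k}\,\xi_k$ be the noised versions of $y_0=y$, and let $s_k$ be the score of $y_k$ given $g$.

\begin{proposition}
\label{prop:dsm}
If $\E|y^\circ|^2<\infty$, the loss of the module \eqref{eq:diffmodule} satisfies
\begin{equation}
\ell\le\frac h2\sum_{k=1}^K\sigma_k^2\,\E\big|\hat s_k(y_k,g)-s_k(y_k,g)\big|^2+\frac{\E|y^\circ|^2}{2\sigma_K^2}+\frac{d\,h(1+Kh)}2 .
\end{equation}
\end{proposition}

The first term is the excess denoising score-matching loss \citep{Vincent2011}, summed over noise levels. The other two become arbitrarily small when $\sigma_K$, and then $K$, are taken large. Estimates of this type are known \citep{Benton2024,Reeves2025}; Appendix~\ref{app:dsm} derives the form used here.

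\subsection{State Integration and Exact Cyclo-Stationarity}
\label{subsec:integration}

The state of the generator at time $t$ is $Z_t=(w,a,u)$, with $u\in(0,1)$. Its output $Y_t$ is the newest entry of $w$. Let $\Unif$ be the uniform law on $(0,1)$, and put $\nu_t=Q_t\otimes\Unif$.

A transition is described by $e=(x_{t-L+1:t+1},a,a',\xi,\zeta)$, with initial window $w=x_{t-L+1:t}$ and final window $w'=x_{t-L+2:t+1}$. Let $\lambda$ be the product of Lebesgue measure in the $x$ variables and $\gamma$ in the auxiliary variables. The modules define two probability densities with respect to $\lambda$, and their ratio:
\begin{equation}
f_t(e)=Q_t(w,a)F_t(x_{t+1},\xi\mid w),\qquad
b_t(e)=Q_{t+1}(w',a')B_t(x_{t-L+1},\zeta\mid w'),\qquad
R_t=\frac{b_t}{f_t}.
\label{eq:fb}
\end{equation}
If the modules were exact, \eqref{eq:bayes} would give $R_t=1$. Let $\delta_t=\int(f_t-b_t)_+\dd\lambda=\int(b_t-f_t)_+\dd\lambda$.

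Fix a restart probability $\rho\in[0,1)$. At each step, independently with probability $\rho$, draw $Z_{t+1}$ afresh from $\nu_{t+1}$. Otherwise proceed as follows.
\begin{enumerate}
\item \textbf{Predict.} Draw $(x_{t+1},\xi)$ from $F_t(\cdot\mid w)$, and draw $a'$ and $\zeta$ from $\gamma$. Together with $(w,a)$, this defines $e$.
\item \textbf{Test.} If $u<R_t(e)$, set $Z_{t+1}=(w',a',u/R_t(e))$.
\item \textbf{Repair.} If the test fails, draw independent pairs $(\tilde e,\tilde u)\sim b_t\otimes\Unif$ until $\tilde uR_t(\tilde e)\ge1$. Set $Z_{t+1}=(\tilde w',\tilde a',\tilde u)$.
\end{enumerate}
To draw from $b_t$, one samples $Q_{t+1}$, then $B_t$, and takes $a$ and $\xi$ from $\gamma$. If $\delta_t=0$, we define a repair to be a restart. Restarts serve only to make a single run ergodic.

\begin{theorem}
\label{thm:exact}
Let the modules be arbitrary and let $Z_0\sim\nu_0$. Then $Z_t\sim\nu_t$ for all $t\ge0$. In particular $Y_t\sim q_t$, and the law of $(Y_{t+j})_{j\ge0}$ depends on $t$ only through $c(t)$. Each step uses at most seven passes on average. From any other initial state, the law of $(Z_s)_{s\ge t}$ is within $(1-\rho)^t$ of this one in total variation.
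\end{theorem}

\begin{proof}
Suppose $Z_t\sim\nu_t$. A restart produces $\nu_{t+1}$, so assume there is none. After prediction, $(e,u)$ has law $f_t\otimes\Unif$. Let $\psi$ be a bounded test function. With the substitution $v=u/R_t$, the accepted moves contribute
\begin{equation}
\int f_t\int_0^{\min(1,R_t)}\psi(w',a',u/R_t)\,\dd u\,\dd\lambda
=\int b_t\int_0^{\min(1,1/R_t)}\psi(w',a',v)\,\dd v\,\dd\lambda
\label{eq:accepted}
\end{equation}
to $\E\psi(Z_{t+1})$. The test fails with probability $\int f_t(1-R_t)_+\dd\lambda=\delta_t$. Each repair trial succeeds with probability $\int b_t(1-1/R_t)_+\dd\lambda=\delta_t$. Repairs therefore contribute
\begin{equation}
\int b_t\int_{\min(1,1/R_t)}^1\psi(w',a',v)\,\dd v\,\dd\lambda ,
\label{eq:repaired}
\end{equation}
which is also correct when $\delta_t=0$. The sum of \eqref{eq:accepted} and \eqref{eq:repaired} is $\int\psi\,\dd\nu_{t+1}$, because the $(w',a')$-marginal of $b_t$ is $Q_{t+1}$. Both $\nu_t$ and all later transition rules are determined by $c(t)$, which gives cyclo-stationarity.

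Prediction and testing take three passes, since $Q_t(w,a)$ is stored from the previous step. A repair trial takes four. The expected number of trials per step is at most $\delta_t\cdot\delta_t^{-1}=1$, and it is zero if $\delta_t=0$. Finally, two copies that share their restart times can be made to agree from the first restart onward.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Accuracy on Every Time Window}
\label{subsec:window}

Write $\TV(U,V)=\sup_A|\Pr(U\in A)-\Pr(V\in A)|$. Unless stated otherwise, $Z_0\sim\nu_0$. Define the accumulated loss and the memory term of a window by
\begin{equation}
\mathcal E_{t,m}=\sum_{k=0}^m\epsilon_{t+k}^2,\qquad
\mu_{t,m}=\Big(\frac12\sum_{i=t+1}^{t+m-1}I\big(X_{i+1};X_{t-L+1:i-L}\mid W_i\big)\Big)^{1/2},
\end{equation}
where $I$ is conditional mutual information. The memory term is zero if the data are Markov of order $L$.

\begin{theorem}
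\label{thm:window}
For all $t,m\ge0$,
\begin{equation}
\TV(Y_{t:t+m},X_{t:t+m})\le\Delta_{t,m}+\mu_{t,m},\qquad \Delta_{t,m}=\sqrt{6\,\mathcal E_{t,m}}+m\rho .
\label{eq:main}
\end{equation}
For $m\le L$, the term $\mu_{t,m}$ can be omitted whatever the data. The probability of any repair or restart in these $m$ steps is at most $\Delta_{t,m}$. If $\epsilon_s\le\epsilon$ for all $s$ and $\rho\le\epsilon^2$, then $\Delta_{t,m}$ can be replaced by $3\epsilon\sqrt{m+1}$.
\end{theorem}

A single test can fail with probability of order $\epsilon$, so a union bound would give only $m\epsilon$. The gain comes from keeping $u$: the errors of successive steps add up in $\ln u$, where they largely cancel. The following lemma quantifies this.

\begin{lemma}
\label{lem:max}
Let $M_0=1,M_1,\dots,M_m$ be a positive martingale with $\kappa=-\E\ln M_m<\infty$. Put $\overline M=\max_kM_k$ and $V=1-M_m/\overline M$. Then $\E V^2\le2\kappa$.
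\end{lemma}

\begin{proof}
Doob's inequality gives $r\Pr(\overline M\ge r)\le\E[M_m;\overline M\ge r]$. Multiplying by $r^{-2}$ and integrating over $r\ge1$ yields
\[
\E\ln\overline M\le\E\big[M_m(1-1/\overline M)\big]=\E V .
\]
Hence $\E[-\ln(1-V)]=\E\ln\overline M+\kappa\le\E V+\kappa$. Now use $-\ln(1-V)\ge V+V^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Theorem~\ref{thm:exact} we may relabel time so that $t=0$. We may also assume $\mathcal E_{0,m}<\infty$.

\emph{Step 1: uninterrupted paths.} Run the prediction step $m$ times from $Z_0$, ignoring tests and restarts. Use the same randomness as the generator until its first repair or restart. This produces
\[
\omega=(x_{-L+1:m},\,a_{0:m},\,\xi_{0:m-1},\,\zeta_{0:m-1}),
\]
which is independent of the initial value $u_0$. All densities below are taken with respect to Lebesgue measure in $x$ and $\gamma$ in the auxiliary variables. Abbreviate $Q_k=Q_k(w_k,a_k)$, $F_i=F_i(x_{i+1},\xi_i\mid w_i)$ and $B_i=B_i(x_{i-L+1},\zeta_i\mid w_{i+1})$. Define
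\begin{equation}
P_k(\omega)=Q_k\prod_{0\le i<k}B_i\prod_{k\le i<m}F_i,\qquad 0\le k\le m .
\end{equation}
Then $\omega$ has density $P_0$, and $P_{k+1}/P_k=R_k$. As long as the tests are passed, $u_k=u_0P_0/P_k$. Thus all $m$ tests are passed exactly when $u_0<\min_{0\le k\le m}P_k/P_0$. Restricted to the event of no repair and no restart, the law of $\omega$ therefore has density
\begin{equation}
(1-\rho)^m\min_{0\le k\le m}P_k(\omega).
\label{eq:subdensity}
\end{equation}
On this event $Y_{0:m}=x_{0:m}$.

\emph{Step 2: a reference law.} With the same abbreviations for the true densities, put
\begin{equation}
P^*(\omega)=p_k\prod_{0\le i<k}p_i^-\prod_{k\le i<m}p_i^+ .
\label{eq:pstar}
\end{equation}
By \eqref{eq:bayes}, this probability density does not depend on $k$. Under $P^*$, the auxiliary variables are independent standard Gaussians, independent of $x$. The sequence $x$ is Markov of order $L$ in both directions of time, and each block of at most $L+1$ consecutive entries has the same law as in the data. Write $\E^*$ for expectation under $P^*$, and define
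\begin{equation}
M_k=\prod_{i=0}^{k-1}\frac{F_i}{p_i^+},\qquad N_k=\prod_{i=m-k}^{m-1}\frac{B_i}{p_i^-},\qquad M_0=N_0=1 .
\end{equation}
Each module integrates to one. So under $P^*$, the sequence $M_k$ is a martingale for the filtration $\sigma(x_{-L+1:k},\xi_{0:k-1})$, and $N_k$ is a martingale for $\sigma(x_{m-k-L+1:m},\zeta_{m-k:m-1})$. Since the blocks have their true laws,
\begin{equation}
-\E^*\ln M_m=\sum_{i=0}^{m-1}\ell_i^F,\qquad -\E^*\ln N_m=\sum_{i=0}^{m-1}\ell_i^B .
\end{equation}

\emph{Step 3: the overlap.} Define the following variables, all with values in $[0,1)$:
\[
V_F=1-\frac{M_m}{\max_kM_k},\qquad V_B=1-\frac{N_m}{\max_kN_k},\qquad V_Q=\max_k\Big(1-\frac{Q_k}{p_k}\Big)_+ .
\]
Using \eqref{eq:pstar} with the same $k$ as in $P_k$, we obtain for every $k$
\begin{equation}
\frac{P_k}{P^*}=\frac{Q_k}{p_k}\,\frac{N_m}{N_{m-k}}\,\frac{M_m}{M_k}
\ge(1-V_Q)(1-V_B)(1-V_F)\ge1-V_Q-V_B-V_F .
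\end{equation}
Lemma~\ref{lem:max} gives $\E^*V_F^2\le2\sum_i\ell_i^F$ and $\E^*V_B^2\le2\sum_i\ell_i^B$. The ratio $r=Q_k/p_k$ has mean one, so
\[
\ell_k^Q=\E^*[r-1-\ln r]\ge\tfrac12\E^*(1-r)_+^2 .
\]
Bounding the maximum by the sum gives $\E^*V_Q^2\le2\sum_k\ell_k^Q$. By the Cauchy--Schwarz inequality, $\E^*(V_Q+V_B+V_F)\le\sqrt{6\mathcal E_{0,m}}$. Hence
\begin{equation}
(1-\rho)^m\int\min\big(P^*,\min_kP_k\big)\ge1-\Delta_{0,m}.
\label{eq:overlap}
\end{equation}

\emph{Step 4: conclusion.} Equations \eqref{eq:subdensity} and \eqref{eq:overlap} bound the probability of a repair or restart. They also show that the law of $Y_{0:m}$ and the $P^*$-law of $x_{0:m}$ dominate a common measure of mass at least $1-\Delta_{0,m}$. These two laws are therefore within $\Delta_{0,m}$ in total variation.

If $m\le L$, the second law is that of $X_{0:m}$. In general, the chain rule shows that the relative entropy of the law of $X_{-L+1:m}$ with respect to the $x$-marginal of $P^*$ is $2\mu_{0,m}^2$. Pinsker's inequality then gives \eqref{eq:main}.

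The last assertion is trivial if $(m+1)\epsilon^2>1/6$. Otherwise $m\rho\le\epsilon\sqrt{(m+1)/6}$, and $\sqrt6+1/\sqrt6<3$.
\end{proof}

\subsection{Long-Run Averages and Correlations at All Lags}
\label{subsec:longrun}

Statistics computed along one run depend only on the loss averaged over phases, which is the quantity that training minimizes. Put
\[
\bar\epsilon^2=\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\epsilon_t^2,\qquad
\bar\mu_m=\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\mu_{t,m}.
\]

\begin{corollary}
\label{cor:average}
Let $\rho>0$ and let the initial state be arbitrary. For any measurable functions $\psi_t:\R^{(m+1)D}\to[0,1]$, almost surely
\begin{equation}
\limsup_{n\to\infty}\Big|\frac1n\sum_{t=0}^{n-1}\big[\psi_t(Y_{t:t+m})-\E\psi_t(X_{t:t+m})\big]\Big|\le\bar\epsilon\sqrt{6(m+1)}+m\rho+\bar\mu_m .
\end{equation}
The last term can be omitted if $m\le L$.
\end{corollary}

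\begin{proof}
By coupling at the first restart, we may assume $Z_0\sim\nu_0$. For $s\ge t+m$, the last part of Theorem~\ref{thm:exact} bounds the absolute covariance of $\psi_t(Y_{t:t+m})$ and $\psi_s(Y_{s:s+m})$ by $(1-\rho)^{s-t-m}$. The average of $n$ terms therefore has variance $O(1/n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, the centered average tends to zero almost surely along perfect squares. Boundedness extends this to all $n$. Now apply Theorem~\ref{thm:window} to the expectations, and Jensen's inequality to the average of $\sqrt{\mathcal E_{t,m}}$.
\end{proof}

If the data decorrelate, two-time statistics are accurate at every lag, including lags beyond $1/\epsilon^2$. Let $\beta(\tau)$ be the supremum, over $s$ and $j\ge\tau$, of the total variation distance between the law of $(W_s,X_{s+j})$ and the product of its two marginals. Let $\mu_\tau=\sup_t\mu_{t,\tau}$.

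\begin{corollary}
\label{cor:lags}
Suppose $\epsilon_s\le\epsilon$ for all $s$, and $\rho\le\epsilon^2$. For every $\tau\ge1$,
\begin{equation}
\sup_{t,j\ge0}\TV\big((Y_t,Y_{t+j}),(X_t,X_{t+j})\big)\le5\epsilon\sqrt{\tau+1}+\mu_\tau+2\beta(\tau).
\end{equation}
\end{corollary}

\begin{proof}
For $j\le\tau$, use Theorem~\ref{thm:window}. For $j>\tau$, put $s=t+j-\tau$ and apply the construction of its proof on $[s,s+\tau]$. We change the law of $(Z_s,Y_{s+\tau})$ in four stages, recording the cost of each in total variation.
\begin{enumerate}
\item Replace $Y_{s+\tau}$ by the uncorrected prediction $x_{s+\tau}$. This costs at most $3\epsilon\sqrt{\tau+1}$.
\item Replace $P_0$ by $P^*$. The relative entropy of $P^*$ with respect to $P_0$ is at most $\mathcal E_{s,\tau}$, so this costs at most $\epsilon\sqrt{(\tau+1)/2}$.
\item Replace the law of $(w_s,x_{s+\tau})$ by that of $(W_s,X_{s+\tau})$, and then by the product of its marginals. This costs at most $\mu_\tau+\beta(\tau)$.
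\item Replace $p_s\otimes\gamma\otimes\Unif$ by $\nu_s$. This costs at most $\epsilon/\sqrt2$.
\end{enumerate}
The result is $\nu_s\otimes\operatorname{Law}(X_{t+j})$. Given $Z_s$, the variables $Y_t$ and $Y_{t+j}$ are independent. The same total therefore bounds the distance from the law of $(Y_t,Y_{t+j})$ to $q_t\otimes\operatorname{Law}(X_{t+j})$. Replacing $q_t$ by $\operatorname{Law}(X_t)$ costs $\epsilon/\sqrt2$, and passing to the joint law of $(X_t,X_{t+j})$ costs $\beta(\tau)$. Summing, and using $\sqrt2\le\sqrt{\tau+1}$, gives the claim.
\end{proof}

This controls the phase-resolved lagged correlations of all bounded observables. It also controls those of the coordinates, if their fourth moments are at most $C^4$ under both the data and $q_t$. Indeed, by a maximal coupling and the Cauchy--Schwarz inequality, a total variation bound $\theta$ limits the error in each lagged second moment to $2C^2\sqrt\theta$.

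\subsection{Optimality and Comparison with Markov Models}
\label{subsec:optimality}

Let $D=L=1$ and $0<\epsilon\le1/4$. Call a choice of data and modules \emph{admissible} if the data form a stationary Markov chain and $\epsilon_t\le\epsilon$ for all $t$. For every admissible choice, our model with $\rho\le\epsilon^2$ has the exact learned law and window error at most $3\epsilon\sqrt{m+1}$.

\begin{theorem}
\label{thm:lower}
\begin{enumerate}
\item[(a)] For any generator that depends on the data only through the modules, and any $t,m\ge0$, some admissible choice gives
\[
\TV(Y_{t:t+m},X_{t:t+m})\ge\tfrac14\min\big(1,\epsilon\sqrt{m+1}\big).
\]
\item[(b)] Consider iterating $F_t$ from $Q_0$ without tests, restarting from $Q_{t+1}$ with probability $\rho\in[0,1]$ at each step. If $\rho=0$, admissible choices make $\liminf_t\TV(Y_t,X_t)$ arbitrarily close to $1$. For every $\rho$, some admissible choice gives
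\[
\liminf_{t\to\infty}\TV(Y_{t:t+1},X_{t:t+1})\ge\epsilon^{2/3}/50 .
\]
\item[(c)] There is an admissible choice for which every Markov chain $(Y_t)$ on $\R$ with $Y_t\sim q_t$, time-homogeneous or not, satisfies
\[
\TV(Y_{0:m},X_{0:m})\ge1-e^{-\epsilon\lfloor m/2\rfloor}-m\epsilon^2\qquad\text{for all }m .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (a) shows that our rate is optimal for all window lengths at once, up to a factor of $12$. Part (b) shows that restarts alone lose a power of $\epsilon$.

Part (c) applies to every Langevin model on the physical state that preserves the learned law, including models with state- and phase-dependent mobility. It also applies to our own generator if $u$ is redrawn at each step. At $m=\lceil\epsilon^{-3/2}\rceil$, all of these have error tending to $1$ as $\epsilon\to0$, while the error of our model is $O(\epsilon^{1/4})$. In this example, no Markov model on the physical state can have both of our guarantees, and one hidden scalar is enough to obtain them.

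\section{Conclusions}
\label{sec:conclusions}

We have constructed a reduced-order model of cyclo-stationary time series that keeps its learned phase-conditioned law exactly, for any trained networks. Its multi-time statistics are accurate at the optimal rate in the training loss, and this accuracy does not deteriorate during a run. Relative to \citep{GBS2025}, preservation of the conditional law becomes a theorem, and matching of one-step moments is replaced by control of the full joint law on each window. The constants in the main bound involve neither the dimension nor a mixing time.

These guarantees have costs. The method needs three trained modules, and a step with diffusion modules is more expensive than a Langevin step. The cost bound holds on average: a repair occurs with probability about $\delta_t$ and then takes $1/\delta_t$ trials in expectation. Repairs are also jumps in the trajectory. Some such changes cannot be avoided, since in the example of Theorem~\ref{thm:lower}(c) every process with marginals $q_t$ changes regime with probability at least $\epsilon$ per step.

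The temporal bounds are informative only when the total loss is well below one, which is harder to achieve in high dimension. They are stated in terms of population losses, and we have not studied how much data is needed to make those losses small. Natural next steps are to design repairs that move the state only slightly, and to test the method on climate model output.

\appendix

\section{Appendix: Loss of the Diffusion Module}
\label{app:dsm}

We prove Proposition~\ref{prop:dsm}. The loss \eqref{eq:loss} is the relative entropy of the law of the noised chain $y_{0:K}$ with respect to that of the sampler, conditionally on $g$. Both are Markov chains when read from $K$ down to $0$. Writing $\hat p$ for the kernels of the sampler, the chain rule gives
\begin{equation}
\ell=\E\ln\frac{p(y_K\mid g)}{\Nor(y_K;0,\sigma_K^2I)}+\sum_{k=1}^KT_k,\qquad
T_k=\E\ln\frac{p(y_{k-1}\mid y_k,g)}{\hat p(y_{k-1}\mid y_k,g)} .
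\end{equation}
By convexity of relative entropy, the first term is at most $\E|y^\circ|^2/(2\sigma_K^2)$.

Given $(y_k,y^\circ,g)$, the variable $y_{k-1}$ is Gaussian with mean $y_k+\eta_k(y^\circ-y_k)/\sigma_k^2$ and covariance $v_kI$. Insert this density into $T_k$ and use $\eta_k^2/v_k=h\sigma_k^2$ to get
\begin{equation}
T_k=\frac{h\sigma_k^2}2\,\E\Big|\hat s_k-\frac{y^\circ-y_k}{\sigma_k^2}\Big|^2-I(y^\circ;y_{k-1}\mid y_k,g).
\end{equation}
Let $m_k=\E|y^\circ-\E[y^\circ\mid y_k,g]|^2$, so that $m_k\le d\sigma_k^2$. Since $s_k=\E[y^\circ-y_k\mid y_k,g]/\sigma_k^2$, the expectation above equals $\E|\hat s_k-s_k|^2+m_k/\sigma_k^4$.

We use the identity of Guo, Shamai and Verd\'u \citep{Guo2005}: for a square-integrable vector $y^\circ$ and independent standard Gaussian $n$,
\[
\frac{\dd}{\dd r}I(y^\circ;\sqrt r\,y^\circ+n)=\tfrac12\,\E\big|y^\circ-\E[y^\circ\mid\sqrt r\,y^\circ+n]\big|^2 .
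\]
The right side is nonincreasing in $r$. Applying the identity conditionally on $g$, for $\sigma_k^{-2}\le r\le\sigma_{k-1}^{-2}$, yields
\[
I(y^\circ;y_{k-1}\mid y_k,g)=I(y^\circ;y_{k-1}\mid g)-I(y^\circ;y_k\mid g)\ge\frac{h\,m_{k-1}}{2\sigma_k^2}.
\]
Hence $T_k\le\frac h2\big[\sigma_k^2\E|\hat s_k-s_k|^2+(m_k-m_{k-1})/\sigma_k^2\big]$. Summation by parts gives
\[
\sum_{k=1}^K\frac{m_k-m_{k-1}}{\sigma_k^2}\le\frac{m_K}{\sigma_K^2}+\frac h{1+h}\sum_{k=1}^{K-1}\frac{m_k}{\sigma_k^2}\le d(1+Kh),
\]
which completes the proof. \qed

\section{Appendix: Proof of the Lower Bounds}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. Let $\varphi$ and $\Psi$ be the standard normal density and distribution function, and let $(n_t)$ be independent standard normal variables. The modules below have no auxiliary variables.

\paragraph{Part (a).}
Let all three modules be $\Nor(0,1)$, whatever the context. Let the data be $X_t=n_t+\theta$ for all $t$, or $X_t=n_t-\theta$ for all $t$, where $\theta=\epsilon\sqrt{2/3}$. In both cases each loss is $\theta^2/2$, so $\epsilon_t=\epsilon$.

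The two laws of $X_{t:t+m}$ are at distance $2\Psi(\theta\sqrt{m+1})-1$, and the generator is the same for both. Its error is therefore at least $\Psi(\theta\sqrt{m+1})-\frac12$ for one of them. The claim follows because $\Psi$ is increasing and concave on $[0,\infty)$, and $\Psi(\sqrt{2/3})>3/4$.

\paragraph{Part (b).}
Let the data be the stationary solution of $X_{t+1}=\phi X_t+\sqrt{1-\phi^2}\,n_{t+1}$, with $0<\phi<1$. Take $Q$ and $B$ exact, and
\[
F(\cdot\mid x)=\Nor\big(\phi x+\epsilon\sqrt{1-\phi^2},\,1-\phi^2\big).
\]
The total loss is $\epsilon^2/2$. When $j$ steps have elapsed since the last draw from $Q$, the output has law $\Nor(\theta_j,1)$, where
\[
\theta_j=\epsilon\sqrt{\frac{1+\phi}{1-\phi}}\,(1-\phi^j)\ge0 .
\]
If $\rho=0$, the limiting mean tends to infinity as $\phi\to1$. This proves both assertions for $\rho=0$.

If $0<\rho<\epsilon^{2/3}$, then $\rho<1/2$; take $\phi=1-\rho$. For large $t$, we have $j\ge1/\rho$ with probability $(1-\rho)^{\lceil1/\rho\rceil}\ge1/8$. On that event $\theta_j\ge(1-e^{-1})\epsilon/\sqrt\rho\ge\epsilon^{2/3}/2$. Since $\epsilon^{2/3}/2<1/5$,
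\[
\Pr(Y_t>0)-\Pr(X_t>0)\ge\tfrac18\big[\Psi(\epsilon^{2/3}/2)-\tfrac12\big]\ge\tfrac1{16}\varphi(1/5)\,\epsilon^{2/3}\ge\epsilon^{2/3}/50 .
\]

If $\rho\ge\epsilon^{2/3}$, restarts give $\Pr(|Y_{t+1}-Y_t|>\frac12)\ge\rho(1-\varphi(0))\ge0.6\rho$. For the data, the probability of this event tends to zero as $\phi\to1$. The error is thus at least $\rho/2$ for $\phi$ close to one.

\paragraph{Part (c).}
Let $X_t=S_t|n_t|$, where $S_t\in\{-1,1\}$ is an independent stationary Markov chain that changes sign with probability $\epsilon^2$ at each step. The sign of $X_t$ reveals $S_t$, so $X$ is Markov, with marginal density $\varphi$. Use a clock of period two, take $F$ and $B$ exact, and set
\[
Q_t(x)=q_t(x)=\big(1+(-1)^t\epsilon\operatorname{sgn}x\big)\varphi(x).
\]
The total loss is $-\frac12\ln(1-\epsilon^2)\le\epsilon^2$.

Let $\varphi_\pm$ be the half-normal laws on the two half-lines. Then $q_t=\alpha_t^+\varphi_++\alpha_t^-\varphi_-$, with $\alpha_t^\pm=(1\pm(-1)^t\epsilon)/2$. The law of $X_{0:m}$ is within $m\epsilon^2$ of
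\[
\overline P=\tfrac12\varphi_+^{\otimes(m+1)}+\tfrac12\varphi_-^{\otimes(m+1)} .
\]

Let $Y$ be any Markov chain with marginals $q_t$. Let $k_i^\pm(x,y)$ be the density, with respect to $\varphi_\pm(\dd y)$, of the absolutely continuous part of its $i$th transition kernel. The absolutely continuous part of the law of $Y_{0:m}$ with respect to $\varphi_\pm^{\otimes(m+1)}$ then has density $\alpha_0^\pm\prod_ik_i^\pm(x_i,x_{i+1})$.

The probability that $Y_i$ and $Y_{i+1}$ both lie in a given half-line is at most $\min(\alpha_i^\pm,\alpha_{i+1}^\pm)$. Therefore
\[
\iint k_i^\pm\,\dd\varphi_\pm\,\dd\varphi_\pm\le\min\big(1,\alpha_{i+1}^\pm/\alpha_i^\pm\big).
\]
The left side is the squared Hilbert--Schmidt norm of the operator $A_i^\pm$ on $L^2(\varphi_\pm)$ with kernel $\sqrt{k_i^\pm}$. For each sign, the right side equals $(1-\epsilon)/(1+\epsilon)\le e^{-2\epsilon}$ for at least $\lfloor m/2\rfloor$ of the indices $0\le i<m$.

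The Hellinger affinity between $\overline P$ and the law of $Y_{0:m}$ is thus
\[
\sum_\pm\sqrt{\alpha_0^\pm/2}\;\big\langle1,A_0^\pm\cdots A_{m-1}^\pm1\big\rangle_{L^2(\varphi_\pm)}
\le e^{-\epsilon\lfloor m/2\rfloor}\sum_\pm\sqrt{\alpha_0^\pm/2}\le e^{-\epsilon\lfloor m/2\rfloor}.
\]
Total variation distance is at least one minus the affinity. The triangle inequality completes the proof. \qed

\end{document}
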